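\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\df}{F^{\times}}
\newcommand{\dk}{K^{\times}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Generators for $p$th-Power Classes]
{Generators for $p$th-Power Classes: A Short Proof of the
Min\'a\v{c}--Swallow Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the Galois module structure of $\dk/K^{\times p}$, for every
Kummer extension $K/F$ of prime degree $p$, from one application of
Hilbert's Theorem~90 followed by Nakayama's lemma.
\end{abstract}

\maketitle

\parskip=8pt plus 2pt minus 2pt

When a field $K$ contains a primitive $p$th root of unity, its abelian
extensions of exponent $p$ correspond to the subgroups of
$J=\dk/K^{\times p}$. If $K$ is Galois over $F$, the extensions which are
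again Galois over $F$ correspond to the submodules of $J$. For this reason
the module structure of $J$ enters into Galois embedding problems and into
the study of maximal $p$-extensions.

For cyclic $p$-extensions of local fields this structure was found by
Faddeev and Borevi\v{c}. (See \cite{Fa} and \cite{Bo}.) Min\'a\v{c} and
Swallow \cite{MS} then treated extensions of degree $p$ of any field
containing a primitive $p$th root of unity: apart from at most one summand
of dimension $2$, the module $J$ is the sum of a free module and a trivial
one. Their result was proved again in the course of its extension to degree
$p^{n}$ \cite{MSS} and to higher Galois cohomology \cite{LMS}.

These three proofs, which are the ones known to us for a general base field,
build $J$ upward from its fixed elements, and each has three stages. One
computes the fixed submodule of $J$. One shows that the fixed elements of a
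cyclic submodule of length at least $3$ are classes of norms, and treats
length $2$ separately; in \cite{MS} and \cite{LMS} this is an induction on
the length, with Hilbert's Theorem~90 at each step. Finally, an induction
along the socle series shows that the proposed summands exhaust $J$.

Here we start from generators instead, and none of the three stages is
needed. If $\sigma$ generates $\Gal(K/F)$, then $\sigma-1$ is nilpotent on
$J$, so it suffices to generate $J$ modulo $(\sigma-1)J$. By Hilbert's
Theorem~90, this requires only that we match norms. The argument takes one
paragraph, covers $p=2$ together with the odd primes, and assumes no
finiteness. The only result of field theory that we quote, beyond basic
Galois theory, is Hilbert's Theorem~90 itself.

The combination of Hilbert's Theorem~90 with Nakayama's lemma is not new:
Bosca \cite[Section~II]{Bos} uses it for cyclic extensions of $p$-adic
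fields. Our contribution is the observation that over an arbitrary field it
replaces all three stages above. The sources of the other ingredients are
recorded in Section~4.

\section{Main Theorems}

Throughout, $p$ is a prime and $F$ is a field containing a primitive $p$th
root of unity $\xi$, so that its characteristic is not $p$. We fix
$a\in\df\setminus F^{\times p}$ and put $K=F(\alpha)$, where $\alpha^{p}=a$.
The group $G=\Gal(K/F)$ is generated by the automorphism $\sigma$ with
$\sigma(\alpha)=\xi\alpha$. In the ring $R=\Fp[G]$ put
\[
D=\sigma-1,\qquad N=1+\sigma+\dots+\sigma^{p-1}.
\]
We write the $R$-module $J=\dk/K^{\times p}$ additively, and $[\gamma]$ is
the class of $\gamma\in\dk$. The field norm $\dk\to\df$ is also written $N$,
so that $N[\gamma]=[N(\gamma)]$. With $E$ the image of $\df$ in $J$, we have
\[
N(J)\subset E\subset J^{G}.
\]

The three theorems below are Theorems~1, 2 and~3 of \cite{MS}.

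\begin{theorem}\label{th:odd}
For odd $p$ there are submodules $X$, $Y$, $Z$ with $J=X\oplus Y\oplus Z$
and the following properties.
\begin{enumerate}
\item $X$ is indecomposable. Its dimension is $1$ when $\xi\in N(\dk)$, and
$2$ otherwise.
\item $Y$ is free over $R$, and $Y^{G}=N(J)$.
\item $G$ acts trivially on $Z$.
\end{enumerate}
In addition, every maximal free submodule of $J$ has rank $\dim_{\Fp}N(J)$.
\end{theorem}

\begin{theorem}\label{th:two}
For $p=2$ the conclusions of Theorem~\ref{th:odd} hold with {\rm(1)}
replaced by the following: $X$ has dimension $1$ when $-1\in N(\dk)$, and
$X=0$ otherwise.
\end{theorem}

To count the summands, put $\Upsilon=1$ if $\xi\in N(\dk)$ and $\Upsilon=0$
if not. Dimensions and multiplicities may be infinite cardinals.

\begin{theorem}\label{th:mult}
In any decomposition of $J$ as a direct sum of nonzero cyclic modules, the
number $m_{i}$ of summands of dimension $i$ satisfies
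\begin{enumerate}
\item $m_{1}+1=2\Upsilon+\dim_{\Fp}\df/N(\dk)$;
\item $m_{2}=1-\Upsilon$, provided that $p>2$;
\item $m_{i}=0$ for $2<i<p$;
\item $m_{p}=\dim_{\Fp}N(J)$.
\end{enumerate}
\end{theorem}

The facts about fixed elements from which the earlier proofs begin can now be
read off at the end. (Compare \cite[Lemmas~1 and~2]{MS} and
\cite[Proposition~1]{LMS}.)

\begin{corollary}\label{co:fixed}
The quotient $J^{G}/E$ has dimension $\Upsilon$. Moreover
$J^{G}\cap DJ=\Fp[\xi]+N(J)$, where $\Fp[\xi]$ denotes the span of the class
$[\xi]$, and $J^{G}\cap D^{i}J=N(J)$ for $2\le i<p$.
\end{corollary}

All four statements are proved in Section~3.

\section{Free Modules and the Summand $X$}

Since $(t-1)^{p}=t^{p}-1$ in characteristic $p$, the ring $R$ has the basis
$1,D,\dots,D^{p-1}$, with $D^{p}=0$ and $D^{p-1}=N$. Hence the nonzero cyclic
modules are the modules $R/D^{i}R$, of dimension $i$, for $1\le i\le p$.
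Also, if $P$ is free with basis $(e_{j})$, then $P^{G}=N(P)$, and this space
has the $\Fp$-basis $(Ne_{j})$.

Our first lemma is standard linear algebra. Part a) is Nakayama's lemma.

\begin{lemma}\label{le:linear}
Let $V$ be an $R$-module.
\begin{enumerate}
\item[a)] If $W$ is a submodule and $V=W+DV$, then $V=W$.
\item[b)] If $V^{G}=0$, then $V=0$.
\item[c)] A family $(v_{j})$ in $V$ is a basis of a free submodule if and
only if the family $(Nv_{j})$ is linearly independent over $\Fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a) the nilpotent operator $D$ is surjective on $V/W$, and in b) it is
injective on $V$. Either is possible only on the zero module.

In c), necessity was noted above. For sufficiency, map a free module $P$ to
$V$ by $e_{j}\mapsto v_{j}$. By hypothesis this map is injective on $P^{G}$,
so its kernel is zero by b).
\end{proof}

We need two computations in $K$:
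\begin{equation}\label{eq:kummer}
N(\alpha)=(-1)^{p-1}a,\qquad
\df\cap K^{\times p}=\bigcup_{s=0}^{p-1}a^{s}F^{\times p}.
\end{equation}
The first is the product of the conjugates $\xi^{i}\alpha$. For the second,
if $k\in\dk$ and $k^{p}\in F$, then $\sigma(k)=\xi^{s}k$ for some $s$, whence
$k/\alpha^{s}\in F$. Note also that $N(f)=f^{p}$ for $f\in\df$.

We now define $\delta\in\dk$ as follows.
\begin{enumerate}
\item[(A)] If $\xi\in N(\dk)$, choose $\lambda$ with $N(\lambda)=\xi$ and put
$\delta=\alpha/\lambda^{(\sigma-1)^{p-2}}$.
\item[(B)] If $\xi\notin N(\dk)$ and $p>2$, put $\delta=\alpha$.
\item[(C)] If $\xi\notin N(\dk)$ and $p=2$, put $\delta=1$.
\end{enumerate}
Let $X$ be the submodule of $J$ generated by $[\delta]$.

\begin{lemma}\label{le:X}
In all cases $X\cap N(J)=0$. Further, in the respective cases:
\begin{enumerate}
\item[(A)] $N(\delta)=a$, $\dim_{\Fp}X=1$, and $X\cap E=0$;
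\item[(B)] $N(\delta)=a$, $X$ is indecomposable of dimension $2$, and
$X\cap E=X^{G}=DX=\Fp[\xi]$;
\item[(C)] $a\notin N(\dk)$ and $X=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) The norm of $\lambda^{(\sigma-1)^{p-2}}$ is $\xi^{(\sigma-1)^{p-2}}$,
which is $1$ for $p>2$ and $-1$ for $p=2$. Hence $N(\delta)=a$. Every element
of $\df K^{\times p}$ has its norm in $F^{\times p}$, so $[\delta]\notin E$.
Since $D[\delta]=[\xi]-N[\lambda]=0$, the module $X$ is a line which meets
$E$, and therefore $N(J)$, only in $0$.

(B) Here $N(\delta)=a$, so $\df\cap K^{\times p}\subset N(\dk)$ by
\eqref{eq:kummer}. As $\xi$ is not a norm, it follows that
$[\xi]\notin N(J)$. Now $D[\delta]=[\xi]\neq0$ and $D[\xi]=0$, so
$X\cong R/D^{2}R$ and $X^{G}=DX=\Fp[\xi]$. This line lies in $E$ but not in
$N(J)$. Finally $X$ is indecomposable, since each nonzero summand contains
the line $X^{G}$ by Lemma~\ref{le:linear}b).

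(C) Since $-a=N(\alpha)$ is a norm and $-1$ is not, $a$ is not a norm.
\end{proof}

\section{Proofs}

Recall Hilbert's Theorem~90: every element of $\dk$ of norm $1$ has the form
$\sigma(\omega)/\omega$ with $\omega\in\dk$.

\begin{proof}[Proof of Theorems~\ref{th:odd} and~\ref{th:two}]
Choose elements $v_{j}\in J$ such that the $Nv_{j}$ form a basis of $N(J)$.
By Lemma~\ref{le:linear}c) they generate a free submodule $Y$, and
$Y^{G}=N(Y)=N(J)$. We claim that
\[
J=X+Y+E.
\]

Let $\gamma\in\dk$, and choose $[y]\in Y$ with $N[y]=N[\gamma]$. Then
$N(\gamma/y)$ lies in $\df\cap K^{\times p}$, so it equals $a^{s}f^{p}$ with
$f\in\df$ and $0\le s<p$. In cases (A) and (B) we have $a=N(\delta)$, and in
case (C) we have $s=0$ because $a$ is not a norm. Thus in every case
$N(\gamma)=N(\delta^{s}yf)$, and Hilbert's Theorem~90 gives $\omega\in\dk$
with
\[
[\gamma]=s[\delta]+[y]+[f]+D[\omega].
\]
Hence $J=(X+Y+E)+DJ$, and Lemma~\ref{le:linear}a) proves the claim.

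Next, $(X\cap Y)^{G}=X\cap N(J)=0$, so $X\cap Y=0$ by
Lemma~\ref{le:linear}b). Let $Z$ be a vector space complement of
$E\cap(X\oplus Y)$ in $E$. Since $G$ acts trivially on $E$, the space $Z$ is
a trivial submodule, and $J=X\oplus Y\oplus Z$. The assertions about $X$ are
contained in Lemma~\ref{le:X}.

Finally, let $(u_{j})$ be a basis of a maximal free submodule of $J$. By
Lemma~\ref{le:linear}c), the $Nu_{j}$ form a maximal linearly independent
family in $N(J)$. The rank is therefore $\dim_{\Fp}N(J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mult}]
For a cyclic module $M$, the space $M^{G}\cap D^{i}M$ is a line if
$i<\dim_{\Fp}M$ and is zero otherwise. Therefore
\[
m_{i}=\dim_{\Fp}\,(J^{G}\cap D^{i-1}J)/(J^{G}\cap D^{i}J)
\]
for every decomposition, and we may count with the one just constructed.
This gives (2), (3) and (4), as well as $m_{1}=\Upsilon+\dim_{\Fp}Z$.

Since $(X\oplus Y)^{G}=X^{G}\oplus N(J)$ and $N(J)\subset E\subset J^{G}$,
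we have
\begin{equation}\label{eq:E}
E\cap(X\oplus Y)=(X\cap E)+N(J)=\Fp[\xi]+N(J).
\end{equation}
The second equality follows from Lemma~\ref{le:X}, because
$[\xi]=N[\lambda]$ in case (A) and $[\xi]=[-a]=N[\alpha]$ in case (C). By
\eqref{eq:kummer}, the preimage of this space in $\df$ is generated by $\xi$,
$a$ and $N(\dk)$, and the generator $a=(-1)^{p-1}N(\alpha)$ is redundant.
Hence
\[
Z\cong\df/\langle\xi\rangle N(\dk),
\]
so that $\dim_{\Fp}Z+(1-\Upsilon)=\dim_{\Fp}\df/N(\dk)$. Adding $2\Upsilon$
to both sides gives (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:fixed}]
We have $J^{G}=X^{G}\oplus N(J)\oplus Z=X^{G}+E$, and Lemma~\ref{le:X} gives
the first assertion. The same lemma shows that $DX=X\cap E$ and $D^{2}X=0$.
Hence $J^{G}\cap D^{i}J=D^{i}X\oplus N(J)$ for $1\le i<p$, and the other
assertions follow with the help of \eqref{eq:E}.
\end{proof}

\section{Acknowledgments}

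The theorems are due to Min\'a\v{c} and Swallow \cite{MS}, as are the
construction of $Y$, the choice of $Z$ inside $E$, and the use of an element
of norm $a$ to generate $X$. The correction of an element of norm
$a^{s}f^{p}$ to one of norm $1$ is the step which they iterate in the proof
of their Lemma~1; see also the ``Small Hilbert~90'' of \cite{LMSS}. The
formula for $\delta$ in case (A) is the degree one case of a construction of
Lemire, Min\'a\v{c} and Swallow \cite[proof of Lemma~3]{LMS}. Their paper
also contains the formula for $\dim_{\Fp}Z$ and the standard description of
multiplicities used above. Numbered references are to the arXiv versions.

\end{document}
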